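\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic direction and velocity for RWRE]{Asymptotic direction and velocity for random walks in cone mixing random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a random walk in a uniformly elliptic random environment which is cone mixing in a direction $l$ has an asymptotic direction $\hat v$ with $\hat v\cdot l>0$ if and only if it is transient in every direction close to $l$. It then also has a deterministic velocity. No ballisticity condition and no rate of mixing are required. Under cone mixing in all directions, $X_n/n$ converges without any transience assumption.
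\end{abstract}

\maketitle

\section{Introduction}

Random walk in random environment is a standard model for transport in a disordered medium (see \cite{Z04} for a survey). In dimensions $d\ge2$, the basic problem is to find assumptions under which the long time behavior of the walk is deterministic. Much is known for i.i.d.\ environments. The regeneration times of \cite{SZ99} give a law of large numbers with at most two possible velocities \cite{Ze02}. Simenhaus \cite{Si07} showed that an asymptotic direction exists exactly when the walk is transient in an open set of directions. Recent preprints prove the directional zero-one law for i.i.d.\ and finitely dependent environments \cite{OA26a,OA26b}, and the ballisticity conjecture in the uniformly elliptic i.i.d.\ case \cite{OA26c}. All these results assume exact independence at large distances.

Here we study the cone mixing environments of Comets and Zeitouni \cite{CZ04}. For this class, Guerra and Ram\'\i rez \cite{GR17} obtained an asymptotic direction under a conditional polynomial ballisticity condition of degree larger than $6d$. We replace that condition by a necessary and sufficient one, and obtain a law of large numbers as well. We also show by examples that three natural strengthenings of our result are false.

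Throughout, $d\ge2$, $|\cdot|$ is the Euclidean norm and $\mathcal N:=\{\pm e_1,\dots,\pm e_d\}$. An \emph{environment} $\omega$ assigns to each $x\in\mathbb Z^d$ a probability vector $\omega(x)=(\omega(x,e))_{e\in\mathcal N}$. The \emph{quenched law} $P_{x,\omega}$ is the law of the Markov chain $(X_n)$ which starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega(y,e)$. The environment has a law $\mathbb P$, always assumed \emph{stationary} under the shifts $\vartheta_x\omega:=\omega(x+\cdot)$. The \emph{annealed law} is $P_x:=\mathbb P\otimes P_{x,\omega}$.

Let $l\in\mathbb S^{d-1}$. The walk is \emph{transient in direction $l$} if $X_n\cdot l\to\infty$ $P_0$-a.s. A deterministic $\hat v\in\mathbb S^{d-1}$ is an \emph{asymptotic direction} if $X_n/|X_n|\to\hat v$ $P_0$-a.s. We write
$$
U_l:=\Big\{\sup_nX_n\cdot l=\infty\Big\},\qquad \tau_m:=\inf\{n\ge0:X_n\cdot l\ge m\}.
$$

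We next state the assumptions. The law $\mathbb P$ is \emph{elliptic} if a.s.\ $\omega(0,e)>0$ for all $e\in\mathcal N$. It satisfies $(UE)|l$ if, in addition, there is a $\kappa>0$ such that a.s.\ $\omega(0,e)\ge\kappa$ for all $e$ in
$$
\mathcal E:=\{e\in\mathcal N:e\cdot l>0\}.
$$
It is \emph{uniformly elliptic} if this bound holds for all $e\in\mathcal N$.

Fix a rotation $R$ with $Re_1=l$, and for $\alpha>0$ define the cone
$$
C_\alpha:=\{z\in\mathbb R^d:z\cdot l\ge\alpha|z\cdot Re_i|\ \text{ for }2\le i\le d\}.
$$
The \emph{cone mixing condition} $(CM)_\alpha|l$ holds if there is a function $\phi$, with $\phi(r)\to0$ as $r\to\infty$, such that
\begin{equation}\label{cm}
|\mathbb P[A\cap B]-\mathbb P[A]\mathbb P[B]|\le\phi(r)\mathbb P[A]
\end{equation}
for all $A\in\sigma(\omega(z):z\cdot l\le0)$ and $B\in\sigma(\omega(z):z\in rl+C_\alpha)$. This is the condition of \cite{GR17}. We write $(CM)|l$ if it holds for every $\alpha>0$, with $\phi$ allowed to depend on $\alpha$. This is the mixing assumption of \cite{CZ04}.

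For comparison with \cite{GR17} we recall the polynomial conditions. Given $c>0$, let
$$
B_L(x):=\big(x+R((-L,L)\times(-cL,cL)^{d-1})\big)\cap\mathbb Z^d,
$$
and let $T_L$ be the exit time from $B_L(0)$. Condition $(P)_{M,c}|l$ is the requirement
$$
\lim_{L\to\infty}L^MP_0[X_{T_L}\cdot l<L]=0.
$$
In its conditional version $(PC)_{M,c}|l$, the probability is replaced by the supremum, over $a<0$ and over the conditioning, of
$$
P_0\big[X_{T_L}\cdot l<L,\ X_n\cdot l\ge a\text{ for all }n\le T_L\ \big|\ \omega(z),\ z\cdot l<a\big].
$$
Taking $a<-L-1$ shows that $(PC)_{M,c}|l$ implies $(P)_{M,c}|l$.

Our main result is the following.

\begin{theorem}\label{main}
Let $l\in\mathbb S^{d-1}$ and $\alpha>0$. Assume $(UE)|l$, $(CM)_\alpha|l$ and
\begin{equation}\label{conf}
P_0[X_n\in C_\alpha\text{ for all large }n]>0.
\end{equation}
Then there exist deterministic $\hat v\in\mathbb S^{d-1}\cap C_\alpha$ and $s\in[0,1]$ such that, $P_0$-a.s.\ on $U_l$,
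\begin{equation}\label{lim}
\lim_{n\to\infty}\frac{X_n}{|X_n|}=\hat v\qquad\text{and}\qquad\lim_{n\to\infty}\frac{X_n}{n}=s\hat v.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $l\in\mathbb S^{d-1}$ and assume $(UE)|l$.
\begin{itemize}
\item[$(i)$] Under $(CM)|l$, there is an asymptotic direction $\hat v$ with $\hat v\cdot l>0$ if and only if the walk is transient in every direction of some neighborhood of $l$. In that case \eqref{lim} holds $P_0$-a.s.
\item[$(ii)$] Under $(P)_{M,c}|l$ with $M>d-1$ and $(CM)_\alpha|l$ for some $\alpha<1/c$, \eqref{lim} holds $P_0$-a.s.
\item[$(iii)$] Under $(CM)|l$ and Kalikow's condition in direction $l$ (see Subsection \ref{kal}), \eqref{lim} holds $P_0$-a.s.\ with $s>0$.
\end{itemize}
\end{corollary}

For the law of large numbers, no transience assumption is needed.

\begin{theorem}\label{lln}
$(i)$ Assume $(UE)|l$ and $(CM)|l$. Then either $\limsup_nX_n\cdot l/n\le0$ $P_0$-a.s., or there is a deterministic $v$ with $v\cdot l>0$ such that $X_n/n\to v$ $P_0$-a.s.\ on $U_l$.

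$(ii)$ Assume that $\mathbb P$ is uniformly elliptic and satisfies $(CM)|l$ for every $l$. Then $X_n/n$ converges $P_0$-a.s. The limit is either deterministic or takes two values, $v\ne0$ and $-av$ with $a\ge0$.
\end{theorem}

Part $(i)$ of Corollary \ref{cor} extends Simenhaus's characterization to cone mixing environments. Part $(ii)$ contains the theorem of \cite{GR17}. That theorem requires a rational direction $l$, the conditional condition $(PC)_{M,c}|l$ with $M>6d$, and $\alpha\le\min\{\frac19,\frac1{2c+1}\}$, and it gives only the first limit in \eqref{lim}. Part $(iii)$ removes from the law of large numbers of \cite{CZ04} its assumption $(\mathcal A5)$, which balances moments of approximate regeneration times against the rate of mixing.

To our knowledge, $(\mathcal A5)$ had been avoided only in special cases, notably for non-nestling walks \cite{CZ04} and under strong mixing of Dobrushin--Shlosman type \cite{RA03}. For strong mixing environments, ballisticity has also been derived from condition $(T)$ and from polynomial conditions \cite{G19,GVV22}, and the threshold $d-1$ appears in \cite{G20}. Results like Theorem \ref{lln} were known for i.i.d.\ and for strongly mixing Gibbsian environments \cite{Ze02,RA05,Gu14}.

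One might hope to prove more. However, we show that:
\begin{itemize}
\item transience in the single direction $l$ is not enough in Corollary \ref{cor}$(i)$;
\item the velocity can vanish even if $(PC)_{M,c}|l$ holds for all $M$ and $c$, which confirms a possibility raised in \cite{GR17};
\item in $d\ge3$, uniform ellipticity cannot be weakened to ellipticity, although ellipticity suffices in \cite{Si07}.
\end{itemize}

Two questions are left open. We do not know whether Corollary \ref{cor}$(ii)$ holds for $0<M\le d-1$. We also do not prove a zero-one law for $U_l$, so we do not exclude two values in Theorem \ref{lln}$(ii)$. Under non-uniform polynomial mixing, ballistic escape in two opposite directions does occur \cite{BZZ06}. (The law of large numbers announced in \cite{Gh26} for all uniformly elliptic ergodic environments appears incompatible with that example, and we do not use it.)

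The proof of Theorem \ref{main} uses no regeneration times. We cut the path at its records in direction $l$. The key step is that the law of the resulting sequence of excursions, restricted to the event that the walk stays in a cone, is absolutely continuous with respect to a shift invariant measure. Kac's inequality then supplies the integrability that was previously assumed or obtained by renormalization. The idea of pushing the walk forward to open a gap for the mixing condition is taken from \cite{CZ04}. Ces\`aro limits and absolute continuity were used for the environment seen from the particle by Rassoul-Agha \cite{RA03}, who anticipated an extension to cones, and in dynamic environments in \cite{BV16}.

Section \ref{sex} contains the examples. Section \ref{spre} draws the first consequences of cone mixing, including a zero-one law. Section \ref{scone} gives two criteria for \eqref{conf}. The invariant measure is constructed in Section \ref{sinv}, and the proofs are completed in Section \ref{sfin}.

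\section{Examples of directionally transient random walks with no asymptotic direction or with zero velocity}\label{sex}

In this section $l=e_1$ and $Y_n:=X_n\cdot e_1$. We call $x_1$ the \emph{level} of $x$. Each example is built from independent variables indexed by the levels, and the environment in $\{x_1\le0\}$ depends only on those of index at most $m_0$, with $m_0=0$ or $1$. The environment in $\{x_1\ge r\}$ is a function of the remaining variables, except on an event of probability at most $2^{2-r}$ which they determine. Hence $(CM)|e_1$ holds with $\phi(r)=2^{2-r}$, even with a half-space in place of the cone.

\subsection{Transience in a single direction}

This is a variant of the first example of \cite{GR17}. Let $(p_m)_{m\in\mathbb Z}$ be i.i.d., with a density, and bounded away from $0$ and $1$. Suppose that $\rho:=(1-p_0)/p_0$ satisfies $\mathbb E\log\rho<0$ and $\mathbb E\rho^\beta=1$ for some $\beta\in(0,1/2)$. Let $\mathbb P_1$ be the law of
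$$
\omega(x,e_1)=\frac{p_{x_1}}d,\qquad\omega(x,-e_1)=\frac{1-p_{x_1}}d,\qquad\omega(x,\pm e_i)=\frac1{2d}\quad(i\ge2).
$$

\begin{theorem}
The law $\mathbb P_1$ is stationary, uniformly elliptic and satisfies $(CM)|e_1$. The walk is transient in direction $e_1$, but $P_0$-a.s.\ $X_n/|X_n|$ does not converge.
\end{theorem}

\begin{proof}
Up to an independent time change of asymptotic rate $1/d$, $Y$ is a one-dimensional walk in the environment $(p_m)$. It tends to $+\infty$ \cite[Theorem 2.1.2]{Z04}, and $Y_n/n^\beta$ converges in law \cite{KKS75}. The other coordinates are lazy simple random walks, so $Y_n/|X_n|\to0$ in probability. Each of them vanishes infinitely often, so a limit of $X_n/|X_n|$ could only be $e_1$. The limit therefore exists with probability zero.
\end{proof}

\subsection{Zero velocity under polynomial conditions of every degree}\label{szero}

Let $\psi_j$, $j\ge1$, be independent, where $\psi_j:\mathbb Z\to\{\pm1\}$ is a uniformly chosen shift of the periodic sequence made of $16^j$ plus signs followed by $16^j$ minus signs. Put $h:=\sum_{j\ge1}4^{-j}\psi_j$. The law of $h$ is invariant under shifts and under $h\mapsto-h(-\,\cdot)$. Let $h_{m,i}$, for $m\in\mathbb Z$ and $2\le i\le d$, be independent copies of $h$.

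Independently, declare each level to be a \emph{start} with probability $1/2$. Let $s(m)$ be the largest start not exceeding $m$. A \emph{block} is a maximal set of levels with the same value of $s(m)$. Define
$$
\rho_m:=\begin{cases}64&\text{if }m-s(m)\in[3\cdot4^j,4^{j+1})\text{ for some integer }j\ge0,\\1/64&\text{otherwise.}\end{cases}
$$
Let $\mathbb P_2$ be the law of the environment given, for $x_1=m$ and $i\ge2$, by
$$
\omega(x,\pm e_1)=\frac1{d(1+\rho_m^{\pm1})},\qquad\omega(x,\pm e_i)=\frac1{d\,(1+e^{\pm h_{s(m),i}(x_i)})}.
$$
Long blocks slow the walk down, while the functions $h_{m,i}$ keep it from drifting sideways when it is trapped.

\begin{theorem}\label{zero}
The law $\mathbb P_2$ is stationary, uniformly elliptic and satisfies $(CM)|e_1$. Furthermore:
\begin{itemize}
\item[$(i)$] $(PC)_{M,c}|e_1$ holds for all $M>0$ and $c>0$;
\item[$(ii)$] $X_n/n\to0$ $P_0$-a.s.
\end{itemize}
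\end{theorem}

\begin{proof}
The first assertions follow from the construction. Given the starts, $Y$ is a birth and death chain with holding, whose ratio of left to right jump probabilities at $m$ is $\rho_m$. At most $n/3$ of the first $n$ levels of a block have $\rho_m=64$. So for every start $s$, the products $\Pi_n:=\rho_s\cdots\rho_{s+n-1}$ satisfy $\Pi_n\le4^{-n}$, with $\Pi_0=1$. Hence, for $n\ge0$ and $x_1=s+n$,
\begin{equation}\label{ruin}
P_{x,\omega}[Y\text{ visits }s-1]=\frac{\sum_{k>n}\Pi_k}{\sum_{k\ge0}\Pi_k}\le\frac{4^{-n}}3.
\end{equation}
In particular $Y_n\to\infty$.

\emph{Part (i).} This is deduced from \eqref{ruin} in Appendix \ref{app}.

\emph{Part (ii).} The one-step recursion for expected hitting times gives $E_{0,\omega}[\tau_1]\ge\rho_0\rho_{-1}\cdots\rho_{-n+1}$ for every $n$. Take $n=4^j$. With probability $2^{-4n}$ we have $s(0)=1-4n$, and then this product equals $64^n$. Thus $E_0[\tau_1]\ge4^n$ for all such $n$, and $E_0[\tau_1]=\infty$. For a walk transient to the right in an ergodic one-dimensional environment, $\tau_m/m\to E_0[\tau_1]$ a.s.\ \cite[Section 2.1]{Z04}. Therefore $Y_n/n\to0$. By part $(i)$ and Corollary \ref{cor}$(ii)$, $X_n/n$ converges to a multiple of a vector $\hat v$ with $\hat v\cdot e_1>0$. The limit must be $0$.
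\end{proof}

\subsection{An elliptic random walk in a cone with no asymptotic direction}

Let $d\ge3$. For $k\ge1$ set
$$
q_k:=2^{-k}+2^{-k-1-k^2},\quad g_k:=q_k^{-1}-1,\quad m_k:=2^{k^2+1}+1,\quad\delta_k:=2^{-k^2-2k-4}.
$$
Then $3/5\le g_k\le2^k$ and $\sum_k\delta_km_k(2+g_k)\le1/2$.

A \emph{label} is a random triple $(k,a,b)$. Its \emph{type} $k\ge1$ has probability $2^{-k}$. Given $k$, the sign $a\in\{\pm1\}$ and the mark $b\in\{0,1\}$ are independent, with means $(-1)^k/(2g_k)$ and $2^{-(k-1)^2}$ respectively. Let $\zeta_{m,j}$, for $m,j\in\mathbb Z$, be i.i.d.\ labels. Independently, let $o_m$ be i.i.d.\ and uniform on $\{2,3\}$.

A \emph{block} is now a maximal interval of levels on which $o_m$ is constant. A site $x$ in a block with lowest level $s$ and orientation $o$ receives the label $(k(x),a(x),b(x)):=\zeta_{s,x_{5-o}}$. Its \emph{preferred step} is $e(x):=e_1$ if
$$
k(x+e_1)=k(x),\qquad\text{or}\qquad k(x+e_1)=k(x)+1\ \text{ and }\ b(x+e_1)=1.
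$$
Otherwise $e(x):=a(x)e_o$. Fix a strictly positive probability $\pi$ on $\mathcal N$ with $\pi(e_1)>\pi(-e_1)$. Let $\mathbb P_3$ be the law of
$$
\omega(x,e)=(1-\delta_{k(x)})\mathbf 1_{\{e=e(x)\}}+\delta_{k(x)}\pi(e).
$$

\begin{theorem}
The law $\mathbb P_3$ is stationary, elliptic and satisfies $(CM)|e_1$. The walk is transient in every direction close to $e_1$, but $P_0$-a.s.\ $X_n/|X_n|$ does not converge.
\end{theorem}

\begin{proof}
The first assertion follows from the construction.

\emph{Step 1.} Consider the \emph{ideal path} from a given site, which takes only preferred steps. In a block of orientation $o$, where its type is $k$, it climbs to the top level and then slides parallel to $e_o$. Its own label stays constant, while the labels just above it are i.i.d. Each of these lets it through with probability $q_k$. So its displacement along $e_o$ has mean $(-1)^k/2$ and variance at most $2\cdot4^k$. In the next block its type is $k+1$ with probability $1/m_k$, and $k$ otherwise. Given the orientations and the successive types, the displacements are independent.

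The number $N_k$ of blocks crossed with type $k$ is geometric with mean $m_k$, for $k$ at least the initial type. By Borel--Cantelli, $k^{-2}m_k\le N_k\le k^2m_k$ for large $k$. Thus
\begin{equation}\label{Nk}
\sum_{j<k}N_j=o(N_k),\qquad 8^k\le N_{k-1}\quad\text{for large }k.
\end{equation}
For partial sums $Z_j$ of independent centered variables with variances at most $\sigma^2$, the H\'ajek--R\'enyi inequality gives
$$
P\big[|Z_j|>\eta(j+J)\text{ for some }j\big]\le\sigma^2/(\eta^2J).
$$
Take $\eta=1/k$ and $J=8^k$. By Borel--Cantelli, for large $k$, for $i=2,3$ and for all $j$, the first $j$ displacements along $e_i$ made with type $k$ add up to within $(j+8^k)/k$ of $(-1)^kj/2$.

After $J$ blocks the level is $2J+o(J)$, and orientations alternate. By \eqref{Nk}, the second and third coordinates are then at most $J/4+o(J)$ in absolute value. They equal $(-1)^kJ/4+o(J)$ when the path leaves type $k$. So a.s.\ every ideal path is transient in all directions close to $e_1$, and its direction accumulates at both $(8e_1\pm(e_2+e_3))/\sqrt{66}$.

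\emph{Step 2.} Realize the walk by letting it make, at $x$, an \emph{error} with probability $\delta_{k(x)}$, that is, a step drawn from $\pi$. It remains to show that there are a.s.\ finitely many errors.

On the event that there are infinitely many, $Y$ jumps infinitely often. Since
$$
\omega(x,-e_1)/\omega(x,e_1)\le\pi(-e_1)/\pi(e_1)<1
$$
at every site, all $\tau_m$ are then finite. The walk and its errors up to time $\tau_m$ involve only variables of index at most $m$. Given all of these, the ideal path from $X_{\tau_m}$ takes on average at most $m_k(2+g_k)$ steps from sites of type $k$. Hence the conditional probability of an error after $\tau_m$ is at most $\sum_k\delta_km_k(2+g_k)\le1/2$. L\'evy's zero-one law finishes the proof.
\end{proof}

\section{Preliminary discussion}\label{spre}

In this section and the next two, $l$ is fixed and $(UE)|l$ is assumed. Then the walk a.s.\ leaves every slab $\{|z\cdot l|\le t\}$, and so every finite set. The cone $C_\alpha$ is closed and convex, contains $l$ in its interior, and satisfies
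\begin{equation}\label{gam}
|z|\le\gamma\,z\cdot l\quad\text{for }z\in C_\alpha,\qquad\text{where }\gamma:=(1+(d-1)\alpha^{-2})^{1/2}.
\end{equation}

\subsection{Cone mixing at record times}

Let $\mathcal F_n:=\sigma(X_0,\dots,X_n)$. A \emph{record time} is a stopping time $T$ such that, on $\{T<\infty\}$, one has $X_n\cdot l\le X_T\cdot l$ for all $n\le T$. Examples are the times $\tau_m$, and the times
$$
S_0:=0,\qquad S_{k+1}:=\inf\{n>S_k:X_n\cdot l>X_{S_k}\cdot l\}.
$$
We write $X^{(T)}:=(X_{T+n}-X_T)_{n\ge0}$.

\begin{lemma}\label{rec}
Assume $(CM)_\alpha|l$. Let $T$ be a record time, and let $g$ be a $[0,1]$-valued measurable function of the environment in $rl+C_\alpha$. Then, on $\{T<\infty\}$,
$$
\big|E_0[g(\vartheta_{X_T}\omega)\mid\mathcal F_T]-\mathbb Eg\big|\le\phi(r).
$$
\end{lemma}

\begin{proof}
Integrating \eqref{cm} over level sets gives $|\mathbb E[fg]-\mathbb Ef\,\mathbb Eg|\le\phi(r)\mathbb Ef$ for every bounded $f\ge0$ depending on the environment in $\{z\cdot l\le0\}$. The event $\{T<\infty\}$ is a countable union of atoms of $\mathcal F_T$, each specifying the path up to time $T$. If that path ends at $x$, its quenched probability depends only on the environment in $\{z\cdot l\le x\cdot l\}$. Apply the previous inequality to this probability, after a shift by $x$.
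\end{proof}

Given $b\ge0$, define
\begin{equation}\label{K}
K:=C_\alpha-bl,\qquad D:=\inf\{n\ge0:X_n\notin K\}.
\end{equation}

\begin{lemma}\label{restart}
Assume $(CM)_\alpha|l$ and let $\varepsilon>0$. There is an integer $N$ with the following property. Let $T$ be a record time, and let $G$ be a measurable set of paths from $0$ such that $P_{0,\omega}[G]$ depends only on the environment in $K$. Then, on $\{T<\infty\}$,
$$
P_0\big[\text{the $N$ steps after $T$ lie in }\mathcal E,\ X^{(T+N)}\in G\ \big|\ \mathcal F_T\big]\ge\kappa^N(P_0[G]-\varepsilon).
$$
\end{lemma}

\begin{proof}
Choose $r$ with $\phi(r)\le\varepsilon$. For $t>0$ let $u:=\sum_i\operatorname{sgn}(l_i)\lfloor t|l_i|\rfloor e_i$. This point is reached from $0$ by $N:=\sum_i\lfloor t|l_i|\rfloor$ steps in $\mathcal E$, and $|u-tl|\le\sqrt d$. Fix $t$ so large that $u-(b+r)l\in C_\alpha$. Then $u+K\subset rl+C_\alpha$, so $g(\omega):=P_{0,\vartheta_u\omega}[G]$ depends only on the environment in $rl+C_\alpha$. Also $\mathbb Eg=P_0[G]$. By the quenched Markov property and $(UE)|l$, the probability in the statement is at least $\kappa^NE_0[g(\vartheta_{X_T}\omega)\mid\mathcal F_T]$. Now use Lemma \ref{rec}.
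\end{proof}

\subsection{Cone mixing and a zero-one law}

Call a measurable set $B$ of paths from $0$ \emph{invariant} if $X\in B$ is equivalent to $X^{(1)}\in B$.

\begin{proposition}\label{01}
Assume $(CM)_\alpha|l$. If $B$ is invariant and $P_0[B,D=\infty]>0$, then $B$ occurs $P_0$-a.s.\ on $U_l$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{restart} with $G=B\cap\{D=\infty\}$ and $\varepsilon=P_0[G]/2$. By invariance, $P_0[B\mid\mathcal F_{S_k}]\ge\kappa^N\varepsilon$ on $\{S_k<\infty\}$, for every $k$. On $U_l$ all the $S_k$ are finite, and $S_k\ge k$. Since $P_0[B\mid\mathcal F_n]\to\mathbf 1_B$ a.s., we get $\mathbf 1_B>0$ a.s.\ on $U_l$.
\end{proof}

\subsection{Kalikow's condition}\label{kal}

For a finite connected set $V\ni0$, let $T_V$ be the exit time from $V$, and let $N_V(x)$ be the number of visits to $x$ before $T_V$. Kalikow's condition \cite{K81} in direction $l$ asks for a $\delta>0$ such that, for all such $V$ and all $x\in V$,
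$$
E_0\Big[N_V(x)\sum_{e\in\mathcal N}\omega(x,e)\,e\cdot l\Big]\ge\delta E_0[N_V(x)].
$$
The conditional version used in \cite{CZ04,GR17} implies this one by averaging. The next consequence is standard.

\begin{lemma}\label{kalem}
Under Kalikow's condition, $\limsup_nX_n\cdot l/n>0$ $P_0$-a.s.
\end{lemma}

\begin{proof}
Summing over $x$ and using optional stopping gives $E_0[X_{T_V}\cdot l]\ge\delta E_0[T_V]$. Letting $V$ increase to $\{z\cdot l<m\}$, we obtain $E_0[\tau_m]\le(m+1)/\delta$. By Fatou's lemma, $\liminf_m\tau_m/m<\infty$ a.s.
\end{proof}

\section{Confinement of the random walk to a cone}\label{scone}

We give two criteria for \eqref{conf}. The first is a chaining of boxes in the spirit of \cite{GR17,G20}, and uses no mixing.

\begin{proposition}\label{poly}
Assume $(P)_{M,c}|l$ with $M>d-1$, and let $\alpha<1/c$. Then $P_0$-a.s., $X_n\cdot l\to\infty$ and $X_n\in C_\alpha$ for all large $n$.
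\end{proposition}

\begin{proof}
Choose $\eta>0$ with $\alpha c(1+\eta)<1-\eta$. For large $L_0$ put
$$
L_k:=L_0(1+\eta)^k,\qquad\Lambda_k:=\sum_{j<k}L_j=\frac{L_k-L_0}\eta.
$$
Let $n_0:=0$, and let $n_{k+1}$ be the first exit time after $n_k$ from $B_{L_k}(X_{n_k})$. Say that stage $k$ \emph{succeeds} if $(X_{n_{k+1}}-X_{n_k})\cdot l\ge L_k$.

If stages $0,\dots,k-1$ succeed, then $X_{n_k}$ lies in the set
$$
\{z:\Lambda_k\le z\cdot l\le\Lambda_k+k,\ |z\cdot Re_i|\le c\Lambda_k+k\text{ for }i\ge2\}.
$$
This set has at most $c_1(k+1)L_k^{d-1}$ lattice points, with $c_1$ independent of $k$ and $L_0$. By the quenched Markov property, a union bound over these points and stationarity, the probability that some stage fails is at most
$$
\sum_{k\ge0}c_1(k+1)L_k^{d-1-M}\le c_2L_0^{d-1-M}.
$$
If all stages succeed, then for $n_k\le n\le n_{k+1}$ and $i\ge2$,
$$
X_n\cdot l\ge\Lambda_k-L_k\sim\frac{1-\eta}\eta L_k,\qquad|X_n\cdot Re_i|\le c\Lambda_{k+1}+k+1\sim\frac{c(1+\eta)}\eta L_k.
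$$
The conclusion then holds by the choice of $\eta$. Let $L_0\to\infty$.
\end{proof}

The second criterion says that a positive speed along some random sequence of times is enough.

\begin{proposition}\label{speed}
Let $\delta>0$. Assume $(CM)_\delta|l$ and $P_0[\limsup_nX_n\cdot l/n>2\delta]>0$. Then
$$
P_0[X_n\cdot l\ge\delta n\text{ for all }n]>0.
$$
\end{proposition}

Since $|X_n|\le n$, a walk with $X_n\cdot l\ge\delta n$ for all $n$ stays in $C_\delta$.

\begin{proof}
For $1\le N\le\infty$, call a time $k$ \emph{$N$-good} for a path $(x_n)$ if $(x_{k+j}-x_k)\cdot l\ge\delta j$ for all integers $0\le j\le N$. Let $q_N:=P_0[0\text{ is $N$-good}]$. Then $q_N\downarrow q_\infty$, and we must show that $q_\infty>0$.

Fix $r$ with $\phi(r)<\delta/2$. Let $F_{t,N}$ be the set of paths from $0$ having an $N$-good time $k\le t$ with $x_k\in rl+C_\delta$. For integers $m\ge1$, let $I_m^{t,N}$ be the indicator of $\{\tau_m<\infty,\ X^{(\tau_m)}\in F_{t,N}\}$. Note that $m\le X_{\tau_m}\cdot l<m+1$ when $\tau_m$ is finite, so that $\tau_{m+1}\ge\tau_m+1$.

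\emph{Step 1.} We claim that $P_0$-a.s., for all finite integers $t,N\ge1$,
\begin{equation}\label{freq}
\limsup_{n\to\infty}\frac1n\sum_{m=1}^nI_m^{t,N}\le\phi(r)+(t+1)(2t+1)^dq_N.
\end{equation}
By a union bound over $k$ and $X_k$,
$$
P_{0,\omega}[F_{t,N}]\le g(\omega):=\min\Big\{1,\ (t+1)\sum_{y\in rl+C_\delta,\ |y|\le t}P_{y,\omega}[0\text{ is $N$-good}]\Big\}.
$$
A path from $y\in rl+C_\delta$ for which $0$ is $N$-good stays in $y+C_\delta\subset rl+C_\delta$ up to time $N$. So $g$ depends only on the environment in $rl+C_\delta$. By Lemma \ref{rec}, $E_0[I_m^{t,N}\mid\mathcal F_{\tau_m}]$ is at most the right-hand side of \eqref{freq}. Moreover, $I_m^{t,N}$ is $\mathcal F_{\tau_{m+t+N}}$-measurable. The strong law for bounded martingale differences, applied along each residue class modulo $t+N$, gives \eqref{freq}.

\emph{Step 2.} Fix one path which satisfies \eqref{freq} for all $t,N$, and which has $X_{n_i}\cdot l\ge2\delta n_i$ along some sequence $n_i\to\infty$. Mark the times $\tau_m$: put $\iota_k:=1$ if $k\in\{\tau_1,\tau_2,\dots\}$, and $\iota_k:=0$ otherwise. The sequence $\eta:=(X_{k+1}-X_k,\iota_k)_{k\ge0}$ belongs to the compact space $(\mathcal N\times\{0,1\})^{\mathbb N}$, whose shift we denote by $\theta$. After passing to a subsequence, the empirical measures of $\eta,\theta\eta,\dots,\theta^{n_i-1}\eta$ converge weakly to a shift invariant probability $\lambda$. It satisfies $\lambda[\iota_0=1]\ge2\delta$.

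Write $(x_n)$ for the path from $0$ encoded by a point of this space. By Birkhoff's theorem, $\lambda$-a.s.\ $x_n/n$ has a limit $w$, and the marks have a density $f$. If $k<k'$ are marked and $(k,k']$ contains $j$ marks, then $(x_{k'}-x_k)\cdot l\ge j-1$. Indeed, this is a closed condition which holds for all shifts of $\eta$. Hence $w\cdot l\ge f$ whenever $f>0$. Since
$$
\lambda[\iota_0=1,\ f\le\delta]=\int_{\{f\le\delta\}}f\,d\lambda\le\delta,
$$
we obtain $\lambda[\iota_0=1,\ w\cdot l>\delta]\ge\delta$.

\emph{Step 3.} Suppose that $w\cdot l>\delta$. As $|w|\le1$, the vector $w$ is interior to $C_\delta$, so $x_k\in rl+C_\delta$ for large $k$. Also $x_k\cdot l-\delta k\to\infty$. For each $k_0$, this sequence attains its minimum over $k\ge k_0$, and does so at an $\infty$-good time. So the path belongs to $F_{t,\infty}$ for some $t$.

We can therefore fix $t$ with $\lambda[\iota_0=1,\ F_{t,\infty}]\ge\delta/2$. For finite $N$, the set $\{\iota_0=1\}\cap F_{t,N}$ is open and closed, and $F_{t,N}\supset F_{t,\infty}$. Using $\tau_m\ge m$ and \eqref{freq},
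$$
\frac\delta2\le\lim_{i\to\infty}\frac1{n_i}\sum_{m:\,\tau_m<n_i}I_m^{t,N}\le\phi(r)+(t+1)(2t+1)^dq_N.
$$
Letting $N\to\infty$ gives $q_\infty>0$.
\end{proof}

\section{Stationary control of record positions}\label{sinv}

In this section we assume $(CM)_\alpha|l$. With $K$ and $D$ as in \eqref{K}, we also assume
$$
p:=P_0[D=\infty]>0.
$$

\subsection{Preliminaries}

An \emph{excursion} is a finite sequence of steps whose partial sums $z_0=0,z_1,\dots,z_n$ satisfy $z_j\cdot l\le0$ for $j<n$ and $z_n\cdot l>0$. Necessarily $z_n\cdot l\le1$. Give the countable set $\mathcal W$ of excursions the discrete topology, and let $\mathcal W\cup\{\partial\}$ be its one-point compactification. The space $\Sigma:=(\mathcal W\cup\{\partial\})^{\mathbb N}$ is compact and metrizable, and its shift $\theta$ is continuous.

Let $\xi_k$ be the sequence of steps of the walk between $S_k$ and $S_{k+1}$ if $S_{k+1}<\infty$, and let $\xi_k:=\partial$ otherwise. Let $\mu$ be the law of $\xi=(\xi_k)_{k\ge0}$ under $P_0$.

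Let $\Gamma_j\subset\Sigma$ consist of the sequences whose first $j$ entries lie in $\mathcal W$ and concatenate to a path from $0$ contained in $K$. Put $\Gamma:=\bigcap_j\Gamma_j$. By \eqref{gam}, the sets $K\cap\{z\cdot l\le t\}$ are bounded, and the walk leaves every finite set. So on $\{D=\infty\}$ all the $S_k$ are a.s.\ finite. Consequently $\{\xi\in\Gamma\}=\{D=\infty\}$ up to a null set, and $P_0[S_k<\infty]\ge p$ for all $k$.

\subsection{An invariant measure}

\begin{proposition}\label{ac}
There is a $\theta$-invariant probability $\nu$ on $\Sigma$ such that the restriction of $\mu$ to $\Gamma$ is absolutely continuous with respect to $\nu$.
\end{proposition}

\begin{proof}
Let $\nu$ be a weak limit point of $n^{-1}\sum_{k<n}\mu\circ\theta^{-k}$. It is $\theta$-invariant. Fix $\varepsilon>0$, and take $N$ from Lemma \ref{restart}. We will show that, for every Borel set $G\subset\Gamma$,
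\begin{equation}\label{key}
\nu(G)\ge\kappa^Np\,(\mu(G)-\varepsilon).
\end{equation}

First let $G$ be a finite union of cylinders $\{\xi_0=w_0,\dots,\xi_{j-1}=w_{j-1}\}$ contained in $\Gamma_j$. Then $P_{0,\omega}[\xi\in G]$ depends only on the environment in $K$. If the $N$ steps after $S_k$ lie in $\mathcal E$, each of them produces a new record. In that case $S_{k+N}=S_k+N$, and $\theta^{k+N}\xi$ is the excursion sequence of $X^{(S_k+N)}$. Lemma \ref{restart} with $T=S_k$ therefore gives
$$
\mu(\theta^{-k-N}G)\ge\kappa^Np\,(\mu(G)-\varepsilon)\qquad\text{for all }k\ge0.
$$
The set $G$ is open and closed in $\Sigma$. Averaging over $k$ and passing to the limit proves \eqref{key} for such $G$.

Inequality \eqref{key} is preserved under monotone limits of $G$. Let $A$ depend on finitely many coordinates. For large $j$, the set $A\cap\Gamma_j$ is a countable union of cylinders of the above kind, so it satisfies \eqref{key}. Letting $j\to\infty$, so does $A\cap\Gamma$. By the monotone class theorem, \eqref{key} holds for $A\cap\Gamma$ for every Borel set $A$.

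Finally, if $G\subset\Gamma$ and $\nu(G)=0$, then \eqref{key} gives $\mu(G)\le\varepsilon$. Since $\nu$ does not depend on $\varepsilon$, it follows that $\mu(G)=0$.
\end{proof}

\subsection{Existence of the limits}

\begin{proposition}\label{exist}
$P_0$-a.s.\ on $\{D=\infty\}$, one has $|X_n|\to\infty$, and both $X_n/|X_n|$ and $X_n/n$ converge.
\end{proposition}

\begin{proof}
For $\xi\in\Gamma$, let $(x_n)$ be the path obtained by concatenating the entries of $\xi$. By Proposition \ref{ac}, $\nu(\Gamma)>0$, and it suffices to prove the assertions for $(x_n)$ under $\nu_\Gamma:=\nu(\,\cdot\mid\Gamma)$.

Let $\varrho(\xi):=\inf\{k\ge1:\theta^k\xi\in\Gamma\}$. By Poincar\'e recurrence, $\varrho$ is $\nu_\Gamma$-a.s.\ finite, and the induced map $\Phi(\xi):=\theta^{\varrho(\xi)}\xi$ preserves $\nu_\Gamma$. By invariance, $\nu(\Gamma\cap\{\varrho>k\})$ equals the $\nu$-probability that the orbit first enters $\Gamma$ at time $k$. Summing over $k\ge0$ gives Kac's inequality
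$$
\int_\Gamma\varrho\,d\nu\le1.
$$

Let $\Theta(\xi)$ be the total number of steps in the first $\varrho$ excursions, and put
$$
\Delta:=x_\Theta,\qquad W:=\max_{n\le\Theta}|x_n|.
$$
Then $\Delta\cdot l>0$. For $n\le\Theta$ we have $x_n\cdot l\le\varrho$ and $x_n\in K$. By \eqref{gam},
$$
|\Delta|\le W\le\gamma(\varrho+b)+b,
$$
so $\Delta$ and $W$ are $\nu_\Gamma$-integrable.

Let $\mathcal I$ be the $\Phi$-invariant $\sigma$-algebra, and let $n_k:=\sum_{j<k}\Theta\circ\Phi^j$. Then $x_{n_k}=\sum_{j<k}\Delta\circ\Phi^j$. Apply Birkhoff's theorem, which by truncation also covers the nonnegative function $\Theta$. It gives, $\nu_\Gamma$-a.s.,
$$
\frac{x_{n_k}}k\to V:=E_{\nu_\Gamma}[\Delta\mid\mathcal I],\qquad\frac{n_k}k\to t:=E_{\nu_\Gamma}[\Theta\mid\mathcal I]\in[1,\infty],\qquad\frac{W\circ\Phi^k}k\to0.
$$
Moreover, $V\cdot l>0$. Define $k(n)$ by $n_{k(n)}\le n<n_{k(n)+1}$. Since $|x_n-x_{n_{k(n)}}|\le W\circ\Phi^{k(n)}$, we get $x_n/k(n)\to V$ and $n/k(n)\to t$. Therefore $|x_n|\to\infty$, $x_n/|x_n|\to V/|V|$ and $x_n/n\to V/t$, where $V/\infty=0$.
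\end{proof}

\section{Proof of Theorem \ref{main} and its consequences}\label{sfin}

\subsection{Proof of Theorem \ref{main}}

The sets $C_\alpha-bl$ contain $C_\alpha$ and increase to $\mathbb R^d$ as $b\to\infty$. By \eqref{conf}, we can fix $b$ such that $P_0[D=\infty]>0$.

By Proposition \ref{exist}, the pair $(X_n/|X_n|,X_n/n)$ converges a.s.\ under $P_0[\,\cdot\mid D=\infty]$. Choose a point $(\hat v,v)$ in the support of the law of its limit. For $j\ge1$, let $B_j$ be the event that $|X_n|\to\infty$ and that this pair converges to a point within distance $1/j$ of $(\hat v,v)$. Each $B_j$ is invariant, and $P_0[B_j,D=\infty]>0$. By Proposition \ref{01}, all the $B_j$ occur a.s.\ on $U_l$.

Thus $X_n/|X_n|\to\hat v$ and $X_n/n\to v$ a.s.\ on $U_l$. This event contains $\{D=\infty\}$ up to a null set, so it has positive probability. It follows that $v=s\hat v$ with $s=|v|\le1$. Finally, on $\{D=\infty\}$ the walk tends to infinity inside $C_\alpha-bl$, so $\hat v\in C_\alpha$. \qed

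\subsection{Proof of Theorem \ref{lln}}

\emph{Part (i).} If the first alternative fails, Proposition \ref{speed} applies for some $\delta>0$. So \eqref{conf} holds with $\alpha=\delta$. By Theorem \ref{main}, $X_n/n$ converges a.s.\ on $U_l$ to a deterministic $v$. Since $X_n\cdot l\ge\delta n$ for all $n$ with positive probability, $v\cdot l\ge\delta$.

\emph{Part (ii).} Apply part $(i)$ to each $e\in\mathcal N$. Almost surely, either $\limsup_nX_n\cdot e/n\le0$ for all $e$, in which case $X_n/n\to0$, or $X_n/n$ converges to one of at most $2d$ deterministic vectors. So the limit $V$ exists and takes finitely many values.

Suppose that $v\ne0$ is taken with positive probability. For every $l$ with $v\cdot l>0$, part $(i)$ shows that $V=v$ a.s.\ on $U_l$. Any other value $v'$ therefore satisfies $v'\cdot l\le0$ for all such $l$. This means that $v'=-av$ with $a\ge0$.

If a value $v'$ with $a>0$ occurs, take $l=v/|v|$. Then $V=v$ on $U_l$ and $V=v'$ on $U_{-l}$. The walk leaves every slab, so $P_0[U_l\cup U_{-l}]=1$ and there is no third value. Otherwise the only possible value besides $v$ is $0$. \qed

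\subsection{Proof of Corollary \ref{cor}}

\emph{Part (i).} Suppose that the walk is transient in every direction close to $l$. For small $\alpha$, this includes $l$ and the directions of the vectors $l\pm\alpha Re_i$, $2\le i\le d$. So a.s.\ $U_l$ occurs and $X_n\in C_\alpha$ for large $n$. Theorem \ref{main} gives \eqref{lim}, and $\hat v\cdot l>0$ by \eqref{gam}.

Conversely, let $\hat v$ be an asymptotic direction with $\hat v\cdot l>0$. By ellipticity, a walk which returns infinitely often to a finite set a.s.\ visits every site infinitely often. This would prevent the convergence of $X_n/|X_n|$. Hence $|X_n|\to\infty$, and $X_n\cdot l'\to\infty$ whenever $\hat v\cdot l'>0$.

\emph{Part (ii).} Combine Proposition \ref{poly} with Theorem \ref{main}.

\emph{Part (iii).} By Lemma \ref{kalem}, $P_0[U_l]=1$ and the second alternative of Theorem \ref{lln}$(i)$ holds. So $X_n/n\to v\ne0$ a.s., which gives \eqref{lim} with $s=|v|>0$. \qed

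\appendix

\section{Proof of Theorem \ref{zero}$(i)$}\label{app}

We use the notation of Subsection \ref{szero}. Below, $C$ denotes constants depending only on $d$. Let $a\le0$ be an integer, and condition throughout on all the variables of index at most $a$. For large $L$ put $\lambda:=\lfloor L^{1/20}\rfloor$. Call an event \emph{negligible} if its conditional probability is at most $CL^Ce^{-\lambda/C}$, uniformly in $a$ and in the conditioning.

Let $a':=\max\{a,-2\lambda\}$, and let $\zeta$ be the exit time of $Y$ from $[a',L)$. We will show that, off a negligible event,
\begin{gather}
Y_\zeta\ge L\quad\text{or}\quad Y_\zeta<a,\label{A1}\\
|X_n\cdot e_i|\le CL^{4/5}\quad\text{for all }n\le\zeta\text{ and }i\ge2.\label{A2}
\end{gather}
For any $c>0$ and large $L$, these imply that the walk either leaves $B_L(0)$ through its front side or first goes below level $a$. This proves $(PC)_{M,c}|e_1$ for every $M$.

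\emph{Step 1: lateral barriers.} Let $Z$ be a birth and death chain whose ratio of left to right jump probabilities at $y$ is $e^{h(y)}$. On a maximal interval $I$ on which $\psi_j=1$,
$$
\sum_{y\in I}h(y)\ge4^j-16^j\sum_{k>j}4^{-k}-\sum_{k<j}4^{-k}16^k\ge\frac{4^j}3.
$$
By the gambler's ruin formula, $Z$ started at the left end of $I$ leaves $I$ on the right with probability at most $e^{-4^j/3}$. To move a distance $3\cdot16^j$ to the right, $Z$ must cross the first such interval lying to the right of $Z_0$. The same argument applies to the left, with an interval on which $\psi_j=-1$. Hence, for every realization of $h$ and every starting point,
\begin{equation}\label{A3}
P\Big[\max_{n\le t}|Z_n-Z_0|\ge3\cdot16^j\Big]\le2te^{-4^j/3}.
\end{equation}

\emph{Step 2: the levels.} Off a negligible event, any $\lambda$ consecutive levels in $(a',2L]$ contain a start. Fix such a configuration of starts. By \eqref{ruin} and the strong Markov property, off a negligible event, every start $s\in(a',2L]$ has the following properties:
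\begin{itemize}
\item[(a)] $Y$ does not visit $s-1$ after visiting $[s+\lambda,\infty)$;
\item[(b)] $Y$ crosses the edge $\{s-1,s\}$ at most $2\lambda+1$ times.
\end{itemize}
If $a\ge-2\lambda$, then \eqref{A1} is trivial. Otherwise it follows from (a), applied to a start in $(-2\lambda,-\lambda]$.

Call a start $s\ge1$ a \emph{cut level} if $Y$ never visits $s-1$ after $\tau_s$. Any $3\lambda^2$ consecutive levels in $[1,2L]$ contain $\lambda$ starts at mutual distances at least $\lambda$. For each such $s$, given the past at time $\tau_s$, the chain reaches $s+\lambda$ before $s-1$ with probability at least $2/3$. This is decided by the time it reaches the next chosen start. So at least one of them succeeds, except with probability $3^{-\lambda}$. Together with (a), this shows that off a negligible event any $3\lambda^2$ consecutive levels in $[1,2L]$ contain a cut level.

\emph{Step 3: the sojourns.} Split $[0,\zeta]$ into \emph{sojourns} at the times when $Y$ changes block. By (b), there are at most $L^2$ of them. From any level in $[a',L)$, a run of $\lambda$ steps $e_1$ leads out of the current block. By uniform ellipticity and the strong Markov property, off a negligible event each of the first $L^2$ sojourns lasts at most $e^{C\lambda}$ steps.

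During a sojourn, the $i$-th coordinate, observed at its own jumps, is a chain as in Step 1. Apply \eqref{A3} with $t=e^{C\lambda}$ and with $4^j$ of the order of a large multiple of $\lambda$. Off a negligible event, each coordinate $i\ge2$ then moves by at most $C\lambda^2$ during each sojourn.

\emph{Step 4: summation.} Let $n_0:=0$, and let $n_1<n_2<\cdots$ be the hitting times of the cut levels. By Step 2, for $n_k\le\zeta$ the interval $[n_k,\min\{n_{k+1},\zeta\}]$ meets at most $C\lambda^3$ sojourns. So each coordinate $i\ge2$ oscillates by at most $C\lambda^5$ on it.

Fix $i\ge2$. For $k\ge1$ let $\Delta_k:=(X_{n_{k+1}}-X_{n_k})\cdot e_i$, with $\Delta_k:=0$ if $n_{k+1}=\infty$. Condition on the starts, on the process $Y$, and on the axis of every step. These data are independent of the functions $h_{m,i}$ with $m\ge1$. Between $n_k$ and $n_{k+1}$ the walk uses only the functions attached to the blocks between the two cut levels, and it has not used them before. Their law is invariant under shifts and under $h\mapsto-h(-\,\cdot)$. So the $\Delta_k$ are conditionally independent and symmetric.

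The variables $\Delta_k\mathbf 1_{\{|\Delta_k|\le C\lambda^5\}}$ are also conditionally independent and symmetric. By Hoeffding's inequality, off a negligible event their first $\lceil L\rceil$ partial sums are all at most $\lambda^6\sqrt L\le L^{4/5}$ in absolute value. For $n\le\zeta$, the coordinate $X_n\cdot e_i$ differs from one of these partial sums, or from $0$, by at most $C\lambda^5$. This proves \eqref{A2}. \qed

\begin{thebibliography}{GVV22}

\bibitem[BV16]{BV16} S. A. Bethuelsen and F. V\"ollering. \emph{Absolute continuity and weak uniform mixing of random walk in dynamic random environment.} Electron. J. Probab. 21 (2016). arXiv:1601.07710.

\bibitem[BZZ06]{BZZ06} M. Bramson, O. Zeitouni and M. Zerner. \emph{Shortest spanning trees and a counterexample for random walks in random environments.} Ann. Probab. 34, 821--856 (2006).

\bibitem[CZ04]{CZ04} F. Comets and O. Zeitouni. \emph{A law of large numbers for random walks in random mixing environments.} Ann. Probab. 32, 880--914 (2004).

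\bibitem[Gh26]{Gh26} A. Ghosh. \emph{Ergodic theorems for random walks in random environments.} arXiv:2601.04161 (2026).

\bibitem[G19]{G19} E. Guerra. \emph{On the transient (T) condition for random walk in mixing environment.} Ann. Probab. 47, 3003--3054 (2019).

\bibitem[G20]{G20} E. Guerra. \emph{On the connection between transient and ballistic behaviours for RWRE.} arXiv:2006.00570 (2020).

\bibitem[GR17]{GR17} E. Guerra and A. F. Ram\'\i rez. \emph{Asymptotic direction for random walks in mixing random environments.} Electron. J. Probab. 22, no. 92 (2017). arXiv:1610.04902.

\bibitem[GVV22]{GVV22} E. Guerra, G. Valle and M. E. Vares. \emph{Polynomial ballisticity conditions and invariance principle for random walks in strong mixing environments.} Probab. Theory Relat. Fields (2022). arXiv:1911.01401.

\bibitem[Gu14]{Gu14} X. Guo. \emph{On the limiting velocity of random walks in mixing random environment.} Ann. Inst. H. Poincar\'e Probab. Statist. 50, 375--402 (2014).

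\bibitem[K81]{K81} S. Kalikow. \emph{Generalized random walk in a random environment.} Ann. Probab. 9, 753--768 (1981).

\bibitem[KKS75]{KKS75} H. Kesten, M. V. Kozlov and F. Spitzer. \emph{A limit law for random walk in a random environment.} Compositio Math. 30, 145--168 (1975).

\bibitem[OA26a]{OA26a} OpenAI. \emph{A directional zero--one law under strict ellipticity.} Preprint, github.com/openai/math (2026).

\bibitem[OA26b]{OA26b} OpenAI. \emph{A directional zero--one law for finite-range-dependent random environments.} Preprint, github.com/openai/math (2026).

\bibitem[OA26c]{OA26c} OpenAI. \emph{Directional transience implies ballisticity.} Preprint, github.com/openai/math (2026).

\bibitem[RA03]{RA03} F. Rassoul-Agha. \emph{The point of view of the particle on the law of large numbers for random walks in a mixing random environment.} Ann. Probab. 31, 1441--1463 (2003).

\bibitem[RA05]{RA05} F. Rassoul-Agha. \emph{On the zero-one law and the law of large numbers for random walk in mixing random environment.} Electron. Commun. Probab. 10, 36--44 (2005).

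\bibitem[Si07]{Si07} F. Simenhaus. \emph{Asymptotic direction for random walks in random environments.} Ann. Inst. H. Poincar\'e Probab. Statist. 43, 751--761 (2007).

\bibitem[SZ99]{SZ99} A.-S. Sznitman and M. Zerner. \emph{A law of large numbers for random walks in random environment.} Ann. Probab. 27, 1851--1869 (1999).

\bibitem[Z04]{Z04} O. Zeitouni. \emph{Random walks in random environment.} Lecture Notes in Math. 1837, 189--312, Springer, Berlin (2004).

\bibitem[Ze02]{Ze02} M. Zerner. \emph{A non-ballistic law of large numbers for random walks in i.i.d.\ random environment.} Electron. Commun. Probab. 7, 191--197 (2002).

\end{thebibliography}

\end{document}
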